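\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma-def}[theorem]{Lemma/Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KM}{K^{\mathrm M}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}

\title{How far from prime is the ideal of most polynomials?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 13F20, 14M25, 14G17, 14T15, 19D45}
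\thanks{\emph{Keywords:} sparse polynomials, primary decomposition, positive characteristic, vertical systems, tropical geometry}

\begin{document}

\begin{abstract}
How does the ideal of general Laurent polynomials with given supports decompose? We find the number of its components and their multiplicities over an algebraically closed field of any characteristic. This gives necessary and sufficient conditions for primeness in characteristic $p$, answering a question of Yu. The multiplicity is the $p$-part of a greatest common divisor of determinants, and this formula holds for all vertically parametrized systems. We also characterize the supports for which the stable intersection of tropical hypersurfaces is always connected through codimension one.
\end{abstract}

\maketitle

\section{Introduction}

Take Laurent polynomials with prescribed monomials and general coefficients in an algebraically closed field. How many components does their ideal have, and with which multiplicities?

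In characteristic zero the answer is known. Yu~\cite{Yu} characterized the supports for which the ideal is prime. Khovanskii~\cite{Khovanskii} showed that, when there are solutions, the number of components is the mixed volume of the largest square subsystem. All multiplicities are $1$. In characteristic $p>0$ both numbers can change, as the following examples with general coefficients show.
\begin{enumerate}
\item[(1)] Roots may merge. The polynomial $a+bx^p$ has a Newton segment of length $p$, but only one root.
\item[(2)] The ideal may contain a hidden $p$-th power. The polynomials $a+bx+cy^p+dz^p$ and $a'+b'x+c'y^p+d'z^p$ define an irreducible curve of multiplicity $p$, as one sees by eliminating $x$. Compare~\cite[Example (5')]{Yu}.
\item[(2')] Linear algebra may fail to reveal that power. For odd $p$, no non-zero linear combination of $a+bx+cx^2+dy^p$ and $a'+b'x+c'x^2+d'z^p$ is a monomial times a $p$-th power. Their curve still has multiplicity $p$.
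\item[(3)] Roots may merge although the exponents generate the whole lattice and no proper subsystem is square. Adding $a''+b''x+c''y+d''z$ to the pair in (2) gives a system of mixed volume $p^2$ with exactly $p$ distinct roots.
\item[(4)] The number of components and their multiplicity may change by different factors. The polynomials $a+bx^p+cx^{2p}$ and $d+ex+fy^p+hz^p$ define $2p$ reduced curves in characteristic zero, and $2$ curves of multiplicity $p^2$ in characteristic $p$.
\end{enumerate}

Theorem~\ref{thm:main}, the main result of this paper, accounts for all such behavior. Translate the supports so that they contain $0$, pick one exponent from each, and take a maximal minor of the resulting matrix. Let $g$ be the greatest common divisor of all these minors. Then every component has multiplicity equal to the largest power of $p$ dividing $g$. The number of components is Khovanskii's mixed volume divided by the corresponding power of $p$ for the largest square subsystem. In particular, the ideal is prime exactly when Yu's condition holds and $p\nmid g$. This settles the first open problem in~\cite{Yu}.

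\medskip

The closest earlier work in characteristic $p$ is that of Yu~\cite{Yu} and Zhizhin~\cite{Zhizhin}. Both prove that the zero set is irreducible when no subsystem is square or overdetermined, and we use this result. Neither treats multiplicities, and their statements about square subsystems need a correction in characteristic $p$; see Remark~\ref{rem:correction}. Esterov and Gusev~\cite{EsterovGusev} classified the supports of mixed volume $1$.

We prove the multiplicity formula for the larger class of \emph{vertical systems}, also called engineered complete intersections~\cite{Esterov}, in which one parameter may occur in several equations. Over $\CC$, their solvability was characterized by Feliu, Henriksson and Pascual-Escudero~\cite{FHP}, and in combinatorial terms by Checa and Kaihnsa~\cite{ChecaKaihnsa}. Theorem~\ref{thm:vertical} gives such a criterion in every characteristic, together with the exact multiplicity. For monomials on a torus it is classical that the inseparable degree is the $p$-part of a determinant; this is the basic example of the Lindstr\"om valuation~\cite{BDP, Cartwright}. Our main step extends this fact to monomials on the complement of any hyperplane arrangement.

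Section~\ref{sec:main} contains the theorems and their proofs, and Section~\ref{sec:tropical} a tropical consequence.

\section{Main Theorem}
\label{sec:main}

Throughout, $\kk$ is algebraically closed of characteristic $p\geq 0$, $R=\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$, and $1\leq k\leq n$. For a positive integer $h$ we write $(h)_p$ for the largest power of $p$ dividing $h$, with $(h)_0=1$. The \emph{multiplicity} of an ideal $I$ at a minimal prime $\mathfrak p$ is the length of $(R/I)_{\mathfrak p}$. The word \emph{general} refers to a dense open set of parameters. In a family of finite type over a variety, the number, dimensions and multiplicities of the components of a general fiber are those of the geometric generic fiber~\cite[\S\S 9.7--9.8]{EGA}. We pass freely between the two.

Let $A_1,\dots,A_k\subset\ZZ^n$ be finite sets containing $0$. For $J\subseteq[k]=\{1,\dots,k\}$, let $d(J)$ be the dimension of the span of $\bigcup_{j\in J}A_j$ in $\QQ^n$. Let $d_p(J)$ be the dimension of the span of its image in $\FF_p^n$, and put $d_0=d$. Define
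\[
g(J)=\gcd\{\,|J|\times|J|\text{ minors of the matrix }(a_j)_{j\in J} : a_j\in A_j\,\},\qquad g=g([k]).
\]
Thus $g(J)$ is the divisibility of the set of products $\bigwedge_{j\in J}a_j$ in $\bigwedge^{|J|}\ZZ^n$. It does not depend on the basis of $\ZZ^n$, and it does not change if $a_j$ is allowed to range over the differences of elements of $A_j$.

Call $J$ \emph{tight} if $d(J)=|J|$. For tight $J$, let $\MV(J)$ be the mixed volume of $(\conv A_j)_{j\in J}$ with respect to the lattice of all integer points in their span, normalized so that unimodular simplices have volume $1$. We set $g(\emptyset)=\MV(\emptyset)=1$.

\begin{lemma-def}
\label{lem:tight}
With this notation:
\begin{enumerate}
\item $g\neq0$ if and only if $d(J)\geq|J|$ for all $J$. For $p>0$, we have $p\nmid g$ if and only if $d_p(J)\geq|J|$ for all $J$.
\item If $g\neq0$, there is a tight set containing all the others. We denote it by $T$.
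\item If $g\neq 0$, then $g(T)$ divides both $g$ and $\MV(T)$, and $\MV(J)$ divides $\MV(T)$ for every tight $J$.
\end{enumerate}
\end{lemma-def}

\begin{proof}
Part (1) is Rado's theorem on independent transversals~\cite{Rado}, over $\QQ$ and over $\FF_p$. If $J$ and $J'$ are tight, then $d(J\cup J')\leq d(J)+d(J')-d(J\cap J')\leq|J\cup J'|$, which gives (2). The exterior product description shows that $g(T)\mid g$. A mixed volume is the sum of the volumes $|\det(a_j-a_j')|$ of the mixed cells of a fine mixed subdivision~\cite{HuberSturmfels}, so $g(T)\mid\MV(T)$. Finally, $\MV(T)$ is $\MV(J)$ times the mixed volume of the other supports in $T$ modulo the span of those in $J$~\cite[Proposition 2]{EsterovGusev}.
\end{proof}

By this lemma, the condition in~\cite[Theorem 3]{Yu} says that $g\neq0$ and $\MV(T)=1$. We call it \emph{Yu's condition}.

\medskip

Multiplicities will arise as inseparable degrees $[L:E]_i$ of field extensions. How can such a degree be read from the exponents? A Jacobian only tells us whether it equals $1$, so we use a finer invariant.

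The Milnor group $\KM_N(E)$ of a field $E$ is generated by symbols $\{z_1,\dots,z_N\}$ with $z_i\in E^*$. The relations say that symbols are multiplicative in each entry and vanish when two adjacent entries add up to $1$. These groups form a graded ring. We need three facts.
\begin{enumerate}
\item[(K1)] Entries anticommute, $\{z,z\}=\{z,-1\}$, and $\{z_1,\dots,z_r\}=0$ whenever $z_1+\dots+z_r=1$~\cite[\S1]{Milnor}.
\item[(K2)] A finite extension $E'/E$ has a norm homomorphism $\Nm_{E'/E}:\KM_N(E')\to\KM_N(E)$. Norms are transitive in towers, and the composite $\KM_N(E)\to\KM_N(E')\to\KM_N(E)$ is multiplication by $[E':E]$~\cite[\S7.3]{GilleSzamuely}.
\item[(K3)] If $E$ has characteristic $p>0$, then $\KM_N(E)$ has no $p$-torsion~\cite{Izhboldin}.
\end{enumerate}
For $E\supseteq\kk$ there is also the homomorphism $\dlog:\KM_N(E)\to\Omega^N_{E/\kk}$ that sends a symbol to $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_N}{z_N}$. It is well known that symbols detect algebraic independence; see for example~\cite{CadoretPirutka}. The next lemma, which may be familiar to specialists, is a quantitative version.

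\begin{lemma}
\label{lem:symbol}
Suppose $p>0$. Let $L/\kk$ be a finitely generated extension with transcendence basis $u=(u_1,\dots,u_N)$. Then $[L:\kk(u)]_i$ is the largest power of $p$ that divides $\{u_1,\dots,u_N\}$ in $\KM_N(L)$.
\end{lemma}

\begin{proof}
Let $E$ be the separable closure of $\kk(u)$ in $L$, and put $\mu=[L:E]=[L:\kk(u)]_i$. We claim that $\Nm_{L/E}$ is bijective on $\KM_N$.

Let $q$ be a power of $p$, and first consider the extension $E^{1/q}/E$. It has degree $q^N$ because $\kk$ is perfect. The field isomorphism $z\mapsto z^q$ induces an isomorphism $\phi:\KM_N(E^{1/q})\to\KM_N(E)$. By multiplicativity, the image of $\phi(\xi)$ in $\KM_N(E^{1/q})$ is $q^N\xi$. Taking norms gives $q^N\phi(\xi)=q^N\Nm(\xi)$. By (K3) we get $\Nm_{E^{1/q}/E}=\phi$, so this norm is bijective. The same argument applies to $L^{1/q}/L$.

Now choose $q$ so that $E\subseteq L\subseteq E^{1/q}\subseteq L^{1/q}$, and consider the three norms
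\[
\KM_N(L^{1/q})\longrightarrow\KM_N(E^{1/q})\longrightarrow\KM_N(L)\longrightarrow\KM_N(E).
\]
The composite of the first two is bijective, and so is the composite of the last two. Hence the middle map is bijective, and the claim follows.

Let $\eta$ be the symbol of $u$ in $\KM_N(E)$. By (K2), the isomorphism $\Nm_{L/E}$ takes the symbol of $u$ in $\KM_N(L)$ to $\mu\eta$. Since $E/\kk(u)$ is separable, $\dlog\eta\neq0$, so $p$ does not divide $\eta$. By (K3), $p\mu$ does not divide $\mu\eta$.
\end{proof}

Let $V$ be an $N$-dimensional vector space over $\kk$, and let $L=\kk(V)$. Fix non-zero linear forms $\ell_1,\dots,\ell_t$ that span the dual of $V$. An ordered basis $\beta$ chosen among these forms is a system of coordinates on $V$. Let $v_\beta:L^*\to\ZZ^N$ be the homomorphism that sends a polynomial in these coordinates to the exponent of its lexicographically leading monomial. Thus $v_\beta(\ell_j)$ is the unit vector of the first member of $\beta$ that occurs in the expansion of $\ell_j$.

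\begin{lemma}
\label{lem:arrangement}
Let $u_1,\dots,u_N$ be Laurent monomials in $\ell_1,\dots,\ell_t$, and let
\[
\delta=\gcd_\beta\ \det\big(v_\beta(u_1),\dots,v_\beta(u_N)\big).
\]
Then $u=(u_1,\dots,u_N)$ is a transcendence basis of $L/\kk$ if and only if $\delta\neq0$. In that case $[L:\kk(u)]_i=(\delta)_p$.
\end{lemma}

\begin{proof}
For $z\neq0,1$, either one of $v_\beta(z)$ and $v_\beta(1-z)$ is zero or the two are equal. Hence $\{z_1,\dots,z_N\}\mapsto\det(v_\beta(z_1),\dots,v_\beta(z_N))$ defines a homomorphism $\delta_\beta:\KM_N(L)\to\ZZ$. Let $D\subseteq\KM_N(L)$ be generated by the symbols with an entry in $\kk^*$. This subgroup is divisible, and it is killed by $\dlog$ and by every $\delta_\beta$. Write $\xi=\{u_1,\dots,u_N\}$. We will show that
\begin{equation}
\label{eq:divisible}
\xi\in\delta\,\KM_N(L)+D.
\end{equation}
The argument is the usual straightening of broken circuits in the Orlik--Solomon algebra~\cite[Chapter 3]{OrlikTerao}.

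For $B=\{b_1<\dots<b_N\}\subseteq[t]$, put $\sigma_B=\{\ell_{b_1},\dots,\ell_{b_N}\}$. By (K1), symbols are alternating modulo $D$, so $\xi$ is congruent to an integer combination of the $\sigma_B$. Suppose that $\ell_{j_0},\dots,\ell_{j_r}$ is a minimal dependent family, say $\ell_{j_0}=\sum_{i=1}^r\lambda_i\ell_{j_i}$ with $\lambda_i\in\kk^*$. By (K1), the symbol with entries $\lambda_i\ell_{j_i}/\ell_{j_0}$ is zero. Expanding it modulo symbols with a constant entry gives
\begin{equation}
\label{eq:circuit}
\sum_{i=0}^r(-1)^i\{\ell_{j_0},\dots,\widehat{\ell_{j_i}},\dots,\ell_{j_r}\}\equiv0.
\end{equation}
Multiplying by $\{\ell_{j_0}\}$, we find that $\sigma_B\in D$ whenever $B$ is dependent.

Call a basis $B$ \emph{unbroken} if for each $j\notin B$ the expansion of $\ell_j$ involves some $\ell_b$ with $b\in B$ and $b<j$. If this fails for some $j$, then \eqref{eq:circuit} expresses $\sigma_B$ modulo $D$ through sets $(B\setminus\{b\})\cup\{j\}$ with $b>j$. These have a smaller sum of elements. By induction,
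\[
\xi\equiv\sum_{B\text{ unbroken}}n_B\,\sigma_B\pmod D,\qquad n_B\in\ZZ.
\]

Let $B$ be unbroken and give it the increasing order. Then $\delta_B(\sigma_B)=1$, and each $v_B(\ell_j)$ is the unit vector of an element $b(j)\in B$ with $b(j)\leq j$. If $\delta_B(\sigma_{B'})\neq0$, then $j\mapsto b(j)$ is a bijection from $B'$ to $B$. So either $B'=B$, or $B'$ has a larger sum than $B$. The matrix $(\delta_B(\sigma_{B'}))$ indexed by unbroken bases is therefore unitriangular. It follows that each $n_B$ is an integer combination of the numbers $\delta_{B'}(\xi)$, hence a multiple of $\delta$. This proves \eqref{eq:divisible}.

Suppose $\delta=0$, so that $\xi\in D$. If $p=0$, then $\dlog\xi=0$ shows that $u$ is algebraically dependent. If $p>0$, then all powers of $p$ divide $\xi$, and Lemma~\ref{lem:symbol} gives the same conclusion.

Suppose $\delta\neq0$. For some $\beta$, distinct monomials in $u$ have distinct values of $v_\beta$, so $u$ is algebraically independent. Since $D$ is divisible, \eqref{eq:divisible} shows that $\delta$ divides $\xi$. Conversely, an integer that divides $\xi$ divides every $\delta_\beta(\xi)$, hence divides $\delta$. For $p>0$ we conclude by Lemma~\ref{lem:symbol}, and for $p=0$ there is nothing more to prove.
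\end{proof}

\medskip

Next we apply this to polynomial systems. A \emph{vertical system} is given by exponents $a_1,\dots,a_m\in\ZZ^n$, not necessarily distinct, and a $k\times m$ matrix $C$ of rank $k$ over $\kk$. It consists of the polynomials
\[
f_j=\sum_{i=1}^mC_{ji}\,c_i\,x^{a_i}\qquad(j\in[k]),
\]
with parameters $c\in(\kk^*)^m$. We assume that none of the coordinates $y_1,\dots,y_m$ of $\kk^m$ vanishes identically on $\ker C$, since otherwise the ideal contains a monomial.

Choose a set $B\subset[m]$ indexing a basis of the columns of $C$, and a linear order on $[m]\setminus B$. On $\ker C$, each $y_b$ with $b\in B$ is a unique linear combination of the $y_i$ with $i\notin B$. Let $\tau(b)$ be the first index that occurs in it. In other words, we row reduce the system and keep only the pivot and the first other term of each equation. Let $G$ be the greatest common divisor of the $k\times k$ minors of the matrices
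\begin{equation}
\label{eq:binomial}
\big(a_{\tau(b)}-a_b\big)_{b\in B},
\end{equation}
taken over all choices of $B$ and of the order. It depends only on the exponents and the matroid of $C$.

\begin{theorem}
\label{thm:vertical}
Let $I\subseteq R$ be the ideal of a vertical system with general parameters. If $G=0$, then $I=R$. If $G\neq0$, then $I$ is proper, all its associated primes have height $k$, and its multiplicity at each of them is $(G)_p$.
\end{theorem}

\begin{proof}
Let $W\subset(\kk^*)^m\times(\kk^*)^n$ be the scheme of pairs $(c,x)$ defined by $f_1,\dots,f_k$. As in~\cite{FHP}, the substitution $y_i=c_ix^{a_i}$ identifies $W$ with a dense open subset of $V=\ker C\times\kk^n$. So $W$ is integral of dimension $N=m-k+n$, with function field $L=\kk(V)$. We use the linear forms $y_1,\dots,y_m,x_1,\dots,x_n$ on $V$. For $S\subseteq[n]$ of size $n-k$, write $x_S=(x_s)_{s\in S}$. Then $u_S=(c_1,\dots,c_m,x_S)$ is a list of $N$ monomials in these forms.

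A basis $\beta$ among the forms consists of all the $x_s$ and of the $y_i$ with $i\notin B$, where $B$ is a column basis of $C$. An ordering of $\beta$ orders $[m]\setminus B$, and $v_\beta(y_b)=v_\beta(y_{\tau(b)})$ for $b\in B$. Therefore
\[
v_\beta(c_b)-v_\beta(c_{\tau(b)})=\sum_{s=1}^n(a_{\tau(b)}-a_b)_s\,v_\beta(x_s).
\]
For $i\notin B$, the vector $v_\beta(c_i)$ equals the unit vector $v_\beta(y_i)$ modulo the unit vectors $v_\beta(x_s)$. Hence $\det v_\beta(u_S)$ is, up to sign, the minor of \eqref{eq:binomial} on the rows outside $S$. Let $G_S$ be the greatest common divisor of the minors on these rows, so that $G=\gcd_SG_S$. By Lemma~\ref{lem:arrangement}, $u_S$ is a transcendence basis of $L$ exactly when $G_S\neq0$, and then $[L:\kk(u_S)]_i=(G_S)_p$.

The projection $W\to(\kk^*)^m$ is dominant if and only if $c_1,\dots,c_m$ are algebraically independent in $L$. Since $L=\kk(c,x)$, this happens if and only if some $u_S$ is a transcendence basis, that is, if and only if $G\neq0$. This settles the case $G=0$. When $G\neq0$, a general fiber is non-empty of pure dimension $n-k$. It is cut out by $k$ equations in the Cohen--Macaulay ring $R$, so it has no embedded components.

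To find the multiplicities we follow Weil's treatment of the order of inseparability~\cite{Weil}. Let $F=\kk(c)$, let $F'$ be its perfect closure, and put $Q=L\otimes_FF'$. For any $S$ with $G_S\neq0$, we have $Q=L\otimes_{F(x_S)}F'(x_S)$. Thus $Q$ is an algebra of dimension $[L:F(x_S)]$ over $F'(x_S)$. It is local, because $F'/F$ is purely inseparable, and its residue field is $L'=LF'$. Let $\mu$ be its length. Then $L\otimes_F\overline F$ has a filtration with $\mu$ quotients isomorphic to $L'\otimes_{F'}\overline F$, and the latter ring is reduced because $F'$ is perfect. So every component of the geometric generic fiber has multiplicity $\mu$.

Counting dimensions gives $[L:F(x_S)]=\mu\,[L':F'(x_S)]$. The two field extensions in this equation have the same separable degree, since $L'/L$ and $F'(x_S)/F(x_S)$ are purely inseparable. Hence
\[
(G_S)_p=\mu\,[L':F'(x_S)]_i\qquad\text{whenever }G_S\neq0.
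\]
As $F'$ is perfect, the generators $x_1,\dots,x_n$ of $L'/F'$ include a separating transcendence basis~\cite[Chapter VIII, \S4]{Lang}. For the corresponding $S$ we have $G_S\neq0$, and the last factor is $1$. Therefore $\mu=\min_{G_S\neq0}(G_S)_p=(G)_p$.
\end{proof}

We return to independent coefficients and arrive at the main result.

\begin{theorem}
\label{thm:main}
Let $A_1,\dots,A_k\subset\ZZ^n$ be finite sets containing $0$, and let $I\subseteq R$ be generated by general polynomials $f_1,\dots,f_k$ with these supports. If $g=0$, then $I=R$. If $g\neq0$, then $I$ has exactly
\[
\frac{\MV(T)}{(g(T))_p}
\]
associated primes, all of height $k$, and its multiplicity at each of them is $(g)_p$. In particular:
\begin{enumerate}
\item $I$ is proper and radical if and only if $d_p(J)\geq|J|$ for all $J\subseteq[k]$.
\item $\sqrt I$ is prime if and only if $g\neq0$ and $\MV(T)=(g(T))_p$.
\item $I$ is prime if and only if, for every non-empty $J\subseteq[k]$, we have $d_p(J)\geq|J|$ and either $d(J)\geq|J|+1$ or $\MV(J)=1$.
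\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:correction}
In arbitrary characteristic, \cite[Theorem 3]{Yu} asserts that $\sqrt I$ is prime only if $\MV(T)=1$, and \cite[Theorem 4.4]{Zhizhin}, as restated in \cite[Theorem 2.32]{Zhizhin2}, gives $\MV(T)$ as the number of components. Example (1) of the Introduction contradicts both statements, because the mixed volume counts roots with multiplicity. The denominator above is the required correction. The sufficient condition for irreducibility in those papers is not affected.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $A_j$ is $\{0\}$, then $g=0$ and $I=R$. Otherwise we have a vertical system whose columns are indexed by the disjoint union of the $A_j$, the $j$-th row of $C$ being the indicator vector of $A_j$. A column basis $B$ picks one element from each $A_j$, and by choosing the order we can make $\tau$ pick any other element from each. So $G=g$, and Theorem~\ref{thm:vertical} gives everything in the first part except the number of components.

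To count these we use the reduction to the square subsystem from~\cite{Yu, Khovanskii}. It relies on two known facts, valid over every algebraically closed field.
\begin{enumerate}
\item[(B)] For a general square system, the number of roots in the torus, counted with multiplicity, is the mixed volume. This is Bernstein's theorem; see~\cite{Mondal} for arbitrary characteristic.
\item[(I)] If $d(J)\geq|J|+1$ for all non-empty $J$, then the zero set of a general system in the torus is non-empty and irreducible \cite[Theorem 3]{Yu}, \cite[Theorem 4.2]{Zhizhin}.
\end{enumerate}

Assume $g\neq0$, and treat the coefficients as indeterminates. Let $r=|T|$, and choose a basis of $\ZZ^n$ in which the supports indexed by $T$ lie in $\ZZ^r\times0$. Then $(f_j)_{j\in T}$ is a square system in $x_1,\dots,x_r$. Let $\kk'$ be the algebraic closure of the field generated over $\kk$ by its coefficients. By (B), it has $\MV(T)$ roots in $(\kk'^*)^r$, counted with multiplicity. By Theorem~\ref{thm:vertical}, each root has multiplicity $(g(T))_p$. So there are $\MV(T)/(g(T))_p$ distinct roots. (If $T=\emptyset$, there is one root, the point $(\kk'^*)^0$.)

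The zero set of the whole system is the disjoint union of its fibers $X_\zeta$ over these roots $\zeta$. We must show that each $X_\zeta$ is non-empty and geometrically irreducible. If $T=[k]$, it is a torus. Otherwise it is defined by the polynomials $f_j(\zeta,x_{r+1},\dots,x_n)$ for $j\notin T$, whose supports are the projections $A_j'$ of $A_j$ to $\ZZ^{n-r}$. Their coefficients are non-zero $\kk'$-linear forms in pairwise disjoint sets of the remaining indeterminates, so they are algebraically independent over $\kk'$. For non-empty $J\subseteq[k]\setminus T$ the set $J\cup T$ is not tight, so the $A'_j$ with $j\in J$ span a space of dimension $d(J\cup T)-r\geq|J|+1$. Now (I), applied over $\kk'$, finishes the count.

There are no embedded primes, so a proper $I$ is radical exactly when $(g)_p=1$. With Lemma~\ref{lem:tight}(1), this gives (1). Part (2) is immediate from the count. Since $g(T)\mid g$, parts (1) and (2) hold together exactly when $g\neq0$, $(g)_p=1$ and $\MV(T)=1$. By Lemma~\ref{lem:tight}, this is the condition in (3).
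\end{proof}

In Example (3) of the Introduction we have $T=[3]$, $\MV(T)=p^2$ and $g=p$. In Example (4) we have $T=\{1\}$, $\MV(T)=2p$, $g(T)=p$ and $g=p^2$.

The definition of $g$ involves exponentially many minors. Nevertheless the multiplicity can be found efficiently, along with a description of the radical. The procedure is in the spirit of Murota's combinatorial relaxation~\cite{Murota}. For a lattice $\Lambda\supseteq\ZZ^n$, we regard $R$ as a subring of the group algebra $\kk[\Lambda]$.

\begin{corollary}
\label{cor:radical}
Suppose $p>0$ and $g\neq0$. In time polynomial in the bit size of $p$ and of the supports, one can compute $(g)_p$, powers $q_1,\dots,q_k$ of $p$, and a lattice $\ZZ^n\subseteq\Lambda\subset\ZZ[1/p]^n$ containing all the sets $A_j/q_j$, such that for general $f_1,\dots,f_k$
\[
\sqrt I=R\cap\big\langle f_1^{1/q_1},\dots,f_k^{1/q_k}\big\rangle\,\kk[\Lambda].
\]
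This ideal is prime if and only if the sets $A_j/q_j$ satisfy Yu's condition in $\Lambda$.
\end{corollary}

\begin{proof}
Start with $\Lambda=\ZZ^n$ and all $q_j=1$. Let $g'$ denote the invariant $g$ of the current sets $A_j/q_j$ in the current lattice. If $p\mid g'$, then by Lemma~\ref{lem:tight} there is a set $J$ whose supports span a subspace of $\Lambda/p\Lambda$ of dimension $\rho<|J|$. Choose a basis of $\Lambda$ whose first $\rho$ members reduce to a basis of this subspace. Divide these $\rho$ vectors by $p$, and multiply $q_j$ by $p$ for $j\in J$. The new sets lie in the new lattice. Each maximal minor is multiplied by $p^{\,s-|J|}$, where $s\leq\rho$ is the number of its rows among the first $\rho$. So $(g')_p$ decreases, and after at most $\log_pg$ steps we reach $p\nmid g'$.

By Hadamard's inequality, the number of steps is polynomial. Matroid intersection~\cite{Edmonds} over $\FF_p$ finds a set $J$, or shows that there is none, in polynomial time. After $i$ steps we have $\ZZ^n\subseteq\Lambda\subseteq p^{-i}\ZZ^n$, so keeping $\Lambda$ in Hermite normal form keeps the data of polynomial size. If $k=n$, then $s=\rho$ at every step, and $(g)_p=q_1\cdots q_n/[\Lambda:\ZZ^n]$. To compute $(g)_p$ when $k<n$, run the procedure a second time after appending $n-k$ copies of $\{0,e_1,\dots,e_n\}$. This does not change $g$.

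The polynomial $h_j=f_j^{1/q_j}\in\kk[\Lambda]$ has support $A_j/q_j$. The $h_j$ are general, since extracting $q_j$-th roots of coefficients is a homeomorphism. By Theorem~\ref{thm:main}, they generate a radical ideal $I'$. So $R\cap I'$ is a radical ideal containing $I$. Conversely, if $z=\sum r_jh_j\in R\cap I'$, then $z^q=\sum r_j^qh_j^q\in I$ for a large power $q$ of $p$. Hence $R\cap I'=\sqrt I$. Finally, $\Spec\kk[\Lambda]\to\Spec R$ is a homeomorphism, so $\sqrt I$ is prime exactly when $I'$ is. Theorem~\ref{thm:main}(3), applied in $\Lambda$, completes the proof.
\end{proof}

Thus the classification of Esterov and Gusev~\cite{EsterovGusev}, applied after rescaling, also describes all supports with an irreducible general zero set in characteristic $p$.

\section{Stable intersection of tropical hypersurfaces}
\label{sec:tropical}

Yu showed that her condition forces the stable intersection of tropical hypersurfaces to be connected through codimension one~\cite[Corollary 5]{Yu}. The invariant $g(T)$ turns this sufficient condition into an exact one.

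We use the following description from~\cite{JensenYu} and~\cite[\S4.6]{MaclaganSturmfels}. A point $w$ lies in the stable intersection if and only if one can choose, for each tropical polynomial, two exponents attaining the minimum at $w$, so that the $k$ differences are linearly independent. For a square system the stable intersection is finite. The weight of a point is then the mixed volume of the sets of minimizing exponents, and the weights add up to the mixed volume of the supports.

\begin{corollary}
\label{cor:tropical}
Suppose $g\neq0$. If $\MV(T)=g(T)$, then the stable intersection is connected through codimension one for all tropical polynomials with supports $A_1,\dots,A_k$. Otherwise it is disconnected for some choice of coefficients.
\end{corollary}

\begin{proof}
Take coordinates as in the proof of Theorem~\ref{thm:main}. Let $Z\subset\RR^r$ be the stable intersection of the square subsystem indexed by $T$. By the description above, the full stable intersection is the disjoint union of the sets $\{w\}\times\Sigma_w$ for $w\in Z$. Here $\Sigma_w\subseteq\RR^{n-r}$ is the stable intersection for the other polynomials after substituting $w$, and is all of $\RR^{n-r}$ if there are none. Their supports $A_j'$ satisfy the hypothesis of (I). So $\Sigma_w$ is non-empty and connected through codimension one by~\cite[Corollary 5]{Yu} and its proof. It remains to decide whether $Z$ is always a single point.

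The weight of a point of $Z$ is a sum of volumes of mixed cells, hence a positive multiple of $g(T)$. If $\MV(T)=g(T)$, there is therefore exactly one point.

Suppose instead that $\MV(T)>g(T)$. By monotonicity of the mixed volume, $|\det(a_j)_{j\in T}|\leq\MV(T)$ for all choices of $a_j\in A_j$. The non-zero values cannot all equal $\MV(T)$, so some choice gives $0<|\det(a_j)_{j\in T}|<\MV(T)$. For $j\in T$, assign the tropical coefficient $0$ to the exponents $0$ and $a_j$, and the coefficient $1$ to the others. Then the origin is a point of $Z$ of weight $|\det(a_j)_{j\in T}|$, so $Z$ has another point.
\end{proof}

\section{Open Problems}

For vertical systems, Theorem~\ref{thm:vertical} decides when the ideal is radical, but it does not count the components. Zhizhin~\cite{Zhizhin} gives a sufficient condition for irreducibility, which now yields primeness when $p\nmid G$. Is the number of components determined by the exponents, the characteristic and the matroid of $C$?

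In characteristic zero the general zero set in Theorem~\ref{thm:main} is smooth. In characteristic $p$ it can be integral and singular. Is there a condition on the numbers $d(J)$ and $d_p(J)$, or on similar ranks, that decides when it is normal?

Corollary~\ref{cor:radical} computes the multiplicity in polynomial time when the coefficients are independent. Can $(G)_p$ be computed in polynomial time for every vertical system?

\end{document}
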